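\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for periodic points of H\'enon maps of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Krieger, Postolache and Szeto found H\'enon maps of degree $d$ which permute $\Z^2$ and have at least $(d-4)^2$ integer periodic points. We prove two unconditional upper bounds showing that this growth is optimal. A H\'enon map which permutes $\Z^2$ has at most $(1+o(1))d^2$ integer periodic points. Over the function field of a complex curve, a non-isotrivial H\'enon map of large degree and constant Jacobian has $O(d^2)$ rational periodic points, with constants depending only on the genus. In both settings a single cycle can have length $d^2-O(d)$.
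\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $d\geq 2$. An endomorphism of $\PP^n$ of degree $d$ over $K$ has finitely many $K$-rational points with finite forward orbit. Morton and Silverman \cite{MS} conjecture that their number can be bounded using $n$, $d$ and $[K:\Q]$ alone.

This is open even for quadratic polynomials over $\Q$. Looper \cite{Lo} deduced uniform bounds for polynomials from a generalization of the $abc$ conjecture, and Zhang \cite{Zh} recently obtained unconditional ones for $z^d+c$ with $d\geq4$. Over complex function fields, uniform bounds were proved for $z^d+c$ by Doyle and Poonen \cite{DP}, and along each one-parameter family of rational maps by Ji and Xie \cite{JX}. A separate problem is how the best bound grows with $d$. For polynomials over $\Q$, Doyle and Hyde \cite{DH} used integer-valued polynomials to obtain $d+\lfloor\log_2d\rfloor$ rational preperiodic points in degree at most $d$, for $d$ large.

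The same problems arise for \emph{H\'enon maps}
$$h(x,y)=(y,-\delta x+p(y)),$$
where $p$ has degree $d\geq2$ and the Jacobian $\delta$ is non-zero. Such a map has finitely many periodic points over a number field (see \cite{Si,In}), and a uniform bound is conjectured in \cite[Section 11]{XH}. Ingram asked there how far one can exceed the roughly $d$ periodic points supplied by interpolation, for single maps and for infinite families. Kim, Krieger, Postolache and Szeto \cite{KKPS} constructed, for odd $d$, maps which permute $\Z^2$ and have at least $(d-4)^2$ integer periodic points. For $d\equiv1\bmod 6$ their maps have a cycle of length $(8d+10)/3$. This leaves the converse problem.

\begin{question}
Is $d^2$ the true rate of growth?
\end{question}

In this article we show that it is, in two settings. The first is the one in which the examples of \cite{KKPS} lie, and there we find the exact asymptotic.

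\begin{mthm}\label{thm:lattice}
For every $\varepsilon>0$ there is a $d_0$ such that a H\'enon map of degree $d\geq d_0$ which permutes $\Z^2$ has at most $(1+\varepsilon)d^2$ periodic points in $\Z^2$.
\end{mthm}

The second setting is that of algebraic families, where no integrality is assumed. A H\'enon map over a complex function field $K$ is \emph{isotrivial} if it is conjugate over $\overline K$ to a map defined over $\C$.

\begin{mthm}\label{thm:families}
For every $g\geq0$ there are constants $C(g)$ and $d_0(g)$ with the following property. Let $K$ be the function field of a complex curve of genus $g$, and let $h$ be a non-isotrivial H\'enon map over $K$ of degree $d\geq d_0(g)$ and Jacobian $\delta\in\C^*$. Then all periodic points of $h$ in $K^2$ lie in a grid $S\times S$ with $|S|\leq C(g)d$. In particular there are at most $C(g)^2d^2$ of them.
\end{mthm}

The constants do not depend on the family, its height or its places of bad reduction. With Faltings' theorem this also restricts one-parameter families over number fields (Corollary \ref{cor:faltings}). Both theorems are sharp, even if one counts only the points of a single cycle.

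\begin{mthm}\label{thm:cycles}
For each $d\geq8$ there is an explicit non-isotrivial family $h_t$ of H\'enon maps of degree $d$ and Jacobian $-1$ over $\Q(t)$ with a cycle of integer points of length greater than $(d-5)^2$. The map $h_t$ permutes $\Z^2$ for every non-zero integer $t$.
\end{mthm}

Thus, among H\'enon maps of degree $d$ which permute $\Z^2$, the largest number of integer periodic points and the greatest length of an integer cycle are both asymptotic to $d^2$. We do not prove the uniform boundedness conjecture over number fields, which concerns arbitrary rational coefficients.

The coordinates of periodic points form a set on which $p$ is small, and we bound the size of such sets. Over $\Z$ we show that the graph of $p$ has at most $(1+o(1))d$ lattice points in a box of side $O(d)$. When the abscissae fill an interval this is due to Cohen, Shpilka and Tal \cite{CST}, who, following von zur Gathen and Roche \cite{GR}, use congruences modulo large primes. To treat arbitrary sets we play the largest prime in the denominator of $p$ against a variant of S\'ark\"ozy's theorem on shifted primes \cite{Sa}. Over a function field, smallness of $p$ forces the coordinates to collide mostly in large clusters. This parallels Looper's observation \cite{Lo} that differences of preperiodic points are supported mostly at bad places. We exclude such clustering with Langer's orbifold Bogomolov--Miyaoka--Yau inequality \cite{La}. Langer applied it to arrangements of lines, where it yields Beck's theorem \cite{Be} (see \cite{dZ}).

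Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:estimates} contains the estimates for polynomials with many small values. We deduce Theorems \ref{thm:lattice} and \ref{thm:families} in Section \ref{sec:henon}, and construct the cycles of Theorem \ref{thm:cycles} in Section \ref{sec:cycles}.

\section{Background}\label{sec:background}

In this section we restate periodicity in terms of one variable, and recall what is needed about primes and ruled surfaces.

\subsection{Coordinates of periodic points}
An orbit of $h$ is a sequence of points $(x_n,x_{n+1})$ with
\begin{equation}\label{eq:rec}
x_{n+1}+\delta x_{n-1}=p(x_n).
\end{equation}
If $A$ is a finite union of cycles and $S$ is the set of coordinates of its points, then
\begin{equation}\label{eq:S}
A\subseteq S\times S,\qquad p(S)\subseteq S+\delta S.
\end{equation}
By a \emph{change of coordinate} we mean conjugation by $(x,y)\mapsto(\alpha x+\beta,\alpha y+\beta)$ with $\alpha\neq0$. It produces a H\'enon map with the same $d$ and $\delta$.

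The map $h$ permutes $\Z^2$ exactly when $\delta=\pm1$ and $p$ is \emph{integer-valued}, that is, $p(\Z)\subseteq\Z$. In that case $d!\,p\in\Z[x]$. We will also use Lagrange's formula for the leading coefficient $a_d$ of $p$: for distinct $u_0,\dots,u_d$,
\begin{equation}\label{eq:lagrange}
a_d=\sum_{j=0}^d p(u_j)\prod_{i\neq j}(u_j-u_i)^{-1}.
\end{equation}

\subsection{Exponential sums over primes}
Put $e(t)=e^{2\pi it}$. Let $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. The following is a standard form of the $W$-trick \cite{Gr}.

\begin{lemma}\label{lem:W}
For each $\gamma>0$ there is an integer $W\geq1$ such that, for all large $N$,
$$\Bigg|\sum_{n\in J,\ n\equiv b\bmod W}\left(\frac{\varphi(W)}{W}\vartheta(n)-1\right)e(n\alpha)\Bigg|\leq\frac{\gamma N}{W}$$
for every interval $J\subseteq[1,N]$, every $b$ prime to $W$ and every real $\alpha$.
\end{lemma}

\begin{proof}
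Let $W$ be the product of the primes up to an integer $w\geq2/\gamma$. On the minor arcs the sum is $o(N)$ by Vinogradov's estimate \cite[Chapter 25]{Da}. On a major arc, $\alpha=a/q+\beta$ with $(a,q)=1$ and with $q$ and $N|\beta|$ at most a fixed power of $\log N$. There the Siegel--Walfisz theorem \cite[Chapter 22]{Da} evaluates the sum as $(c_1-c_2)W^{-1}\sum_{n\in J}e(n\beta)+o(N)$. Here $c_2$ is the mean of $e(ar/q)$ over the classes $r\bmod qW$ with $r\equiv b\bmod W$, and $c_1$ is its mean over those which are prime to $q$. If all prime factors of $q$ divide $W$, then $c_1=c_2$. If $q$ has a prime factor $\ell>w$, the Chinese remainder theorem gives $c_2=0$ and $|c_1|\leq1/(\ell-1)\leq\gamma/2$.
\end{proof}

\subsection{Sections of ruled surfaces}
Let $B$ be a smooth projective complex curve of genus $g$, and let $K=\C(B)$. The height $\hgt(x)$ of $x\in K$ is its degree as a map $B\to\PP^1$. It vanishes exactly on $\C$, and $\hgt(x+cy)\leq\hgt(x)+\hgt(y)$ for $c\in\C$.

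A \emph{model} is a $\PP^1$-bundle $X\to B$ whose generic fibre is identified with $\PP^1_K$. Each $x\in\PP^1(K)$ gives a section $\Gamma_x\subset X$. We have (see \cite[Chapter V]{Ha})
\begin{equation}\label{eq:invariants}
K_X^2=8(1-g),\qquad c_2(X)=4(1-g),\qquad K_X\cdot\Gamma_x=2g-2-\Gamma_x^2.
\end{equation}
A $\Q$-divisor of degree zero on the fibres is $\Q$-linearly equivalent to a pullback from $B$. So if $D$ and $D'$ have degree one on the fibres, then $(D-D')^2=0$, that is,
\begin{equation}\label{eq:mean}
2D\cdot D'=D^2+D'^2.
\end{equation}

\emph{Points of a model always include infinitely near points}, and $P\in\Gamma_x$ means that the strict transform of $\Gamma_x$ passes through $P$. With this convention, $\Gamma_x\cdot\Gamma_y$ is the number of points common to two distinct sections.

For distinct $x_1,\dots,x_4\in\PP^1(K)$, let $i_{jk}(v)$ be the number of points common to $\Gamma_{x_j}$ and $\Gamma_{x_k}$ above $v\in B$. This is the order at $v$ of the determinant of primitive vectors representing $x_j$ and $x_k$. The cross-ratio therefore satisfies
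\begin{equation}\label{eq:cross}
\operatorname{ord}_v\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}=i_{13}(v)+i_{24}(v)-i_{14}(v)-i_{23}(v).
\end{equation}
Counting zeros and using \eqref{eq:mean}, we obtain for distinct $x,a,b\in K$, on any model,
\begin{equation}\label{eq:affine}
\hgt\left(\frac{x-a}{b-a}\right)\leq\frac12\left(\Gamma_x^2+\Gamma_a^2+\Gamma_b^2+\Gamma_\infty^2\right).
\end{equation}

We need the following case of \cite[Theorem 0.3]{La}. As noted there, the condition $m_P\leq1$ makes the pair log canonical.

\begin{theorem}[Langer]\label{thm:langer}
Let $D_i$ be distinct smooth curves of genus $g$ on a smooth complex projective surface $X'$, and let $D=\sum a_iD_i$ with rational $0<a_i\leq1$. Suppose that $D$ has multiplicity $m_P\leq1$ at each singular point $P$ of its support, and that a positive multiple of $K_{X'}+D$ is linearly equivalent to an effective divisor. Then, summing over those singular points,
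$$(K_{X'}+D)^2\leq3c_2(X')+3(2g-2)\sum_ia_i+\frac34\sum_Pm_P^2.$$
\end{theorem}

\section{Estimates for polynomials with many small values}\label{sec:estimates}

No dynamics appears in this section. Subsection \ref{sub:box} is used for Theorem \ref{thm:lattice}, and the other two subsections for Theorem \ref{thm:families}.

\subsection{Lattice points on a graph}\label{sub:box}
We begin with a version of S\'ark\"ozy's theorem in which the primes are shifted by a large prime.

\begin{lemma}\label{lem:sarkozy}
Fix $L\geq1$, $\eta>0$ and an integer $q\geq1$. There is a $c>0$ such that the following holds for all large $d$. If $\ell_0\in(d/4,d]$ is prime and $V\subseteq\Z\cap[-Ld,Ld]$ has at least $\eta d$ elements, then at least $cd^2/\log d$ pairs $(x,x')\in V^2$ satisfy $x-x'=q(\ell-\ell_0)$ for a prime $\ell>\ell_0$.
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{lem:W} with $\gamma=\eta/(24qL)$, and put $N=3Ld$. For large $d$, $\ell_0$ is prime to $W$. Let $r(n)$ count the pairs with $x-x'=q(n-\ell_0)$, and let $\sum'$ run over $\ell_0<n\leq N$ with $n\equiv\ell_0\bmod W$. Then $\sum'r(n)$ counts the pairs $x>x'$ which are congruent modulo $qW$. By Cauchy--Schwarz,
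$${\sum}'r(n)\geq\frac12\left(\frac{|V|^2}{qW}-|V|\right)\geq\frac{|V|^2}{4qW}.$$
We have $r(n)=\int_0^1|\sum_{x\in V}e(x\alpha)|^2e(-q(n-\ell_0)\alpha)\,d\alpha$. Lemma \ref{lem:W} and Parseval's identity give
$$\left|{\sum}'\left(\frac{\varphi(W)}W\vartheta(n)-1\right)r(n)\right|\leq\frac{\gamma N|V|}W\leq\frac{|V|^2}{8qW}.$$
Hence $\sum'\vartheta(n)r(n)\geq|V|^2/(8qW)$. As $\vartheta(n)\leq\log N$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:box}
Fix $L\geq1$ and $\varepsilon>0$. If $d$ is large and $p$ is integer-valued of degree $d$, then
$$T=\{x\in\Z:\ |x|\leq Ld,\ |p(x)|\leq Ld\}$$
has at most $(1+\varepsilon)d$ elements.
\end{proposition}

\begin{proof}
Suppose that $|T|>(1+\varepsilon)d$. Call a prime \emph{bad} if it divides the denominator of a coefficient of $p$. Bad primes are at most $d$. We first find a bad prime greater than $d/4$. Applying \eqref{eq:lagrange} to elements $u_0<\dots<u_d$ of $T$ gives
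$$|d!\,a_d|\leq Ld\sum_j\binom dj=Ld\,2^d.$$
The non-zero integer $d!\,a_d$ is divisible by every prime up to $d$ which is not bad. The primes in $(d/4,d]$ have product $e^{(3/4+o(1))d}>Ld\,2^d$, so one of them is bad. Thus the largest bad prime $\ell_0$ lies in $(d/4,d]$. We will reach a contradiction by showing that $\ell_0$ is not bad.

Write $P_x=(x,p(x))$ for $x\in T$. Let $\Sigma$ be the finite set of fractions $j/q$ with $|j|\leq8L$ and $1\leq q\leq8L$. Call a line \emph{rich} if its slope is in $\Sigma$ and it contains at least $d^{2/3}$ of the points $P_x$. There are $O(d^{1/3})$ rich lines, so only $O(d^{2/3})$ points lie on two of them. Remove the corresponding elements from $T$, and call the result $T_1$. For $1\leq q\leq8L$, put
$$V_q=\{x\in T_1:\ x+q\ell_0\in T_1,\text{ and no rich line contains both }P_x\text{ and }P_{x+q\ell_0}\}.$$

We claim that $|V_q|\leq\varepsilon d/(16L)$. Suppose not, and colour the rich lines red or blue independently at random. Let $V$ consist of those $x\in V_q$ for which $P_x$ is on no blue line and $P_{x+q\ell_0}$ is on no red line. Each $x\in V_q$ lies in $V$ with probability at least $1/4$, so we may fix a colouring with $|V|\geq\varepsilon d/(64L)$. By Lemma \ref{lem:sarkozy}, at least $cd^2/\log d$ pairs $(x,x')\in V^2$ satisfy
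$$(x+q\ell_0)-x'=q\ell$$
for a prime $\ell>\ell_0$. Since $\ell$ is not bad, $p(x+q\ell_0)-p(x')=j\ell$ for an integer $j$, and $|j|\leq2Ld/\ell\leq8L$. So the line through $P_{x'}$ and $P_{x+q\ell_0}$ has slope in $\Sigma$. It can be neither blue nor red, so it is not rich. For each $x'$ this leaves at most $|\Sigma|d^{2/3}$ choices of $x$. There are therefore only $O(d^{5/3})$ pairs, and this contradiction proves the claim.

Hence $T_2=T_1\setminus\bigcup_qV_q$ has more than $d$ elements. Two elements of $T_2$ which are congruent modulo $\ell_0$ differ by $q\ell_0$ with $q\leq8L$, so their points are joined by a rich line. No such point is on two rich lines. It follows that, on the part $T'$ of $T_2$ in any one residue class, $p$ agrees with a linear polynomial $\lambda_{T'}$ whose slope is in $\Sigma$. As $\ell_0>8L$, the coefficients of $\lambda_{T'}$ lie in the local ring $\Z_{(\ell_0)}$.

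The monic polynomials $\prod_{x\in T'}(z-x)$ for the different classes are pairwise comaximal in $\Z_{(\ell_0)}[z]$. By the Chinese remainder theorem, some polynomial in $\Z_{(\ell_0)}[z]$ of degree less than $|T_2|$ agrees with $\lambda_{T'}$ on each $T'$. Since $|T_2|>d$, this polynomial is $p$. So $\ell_0$ is not bad.
\end{proof}

\subsection{Incidences between sections}
For the rest of this section, $K=\C(B)$ with $g\geq2$. Let $T\subset K$ have $N\geq2$ elements. For a point $P$ of a model $X$, let $\rho_P$ be the proportion of $x\in T$ with $P\in\Gamma_x$. Let $\cP$ be the finite set of points with $\rho_P\geq2/N$, and put
$$H=\frac1N\sum_{x\in T}\Gamma_x^2,\qquad I=\frac1N\sum_{P\in\cP}\rho_P.$$
Summing \eqref{eq:mean} over pairs of distinct sections gives
\begin{equation}\label{eq:pairs}
\left(1-\frac1N\right)H=\sum_{P\in\cP}\rho_P\left(\rho_P-\frac1N\right)=\sum_{P\in\cP}\rho_P^2-I.
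\end{equation}
In particular $NH$ is a non-negative integer. We call $X$ \emph{balanced} for $T$ if it minimizes $H$ among all models. An elementary transformation at an ordinary point $P$ changes $H$ by $1-2\rho_P$. On a balanced model, therefore, $\rho_P\leq1/2$ for every $P$.

The case $Z=1$ of the next lemma says that, when $H$ is large compared with $g$, a fixed proportion of the intersections take place at points lying on few sections.

\begin{lemma}\label{lem:beck}
There is an absolute constant $C_0\geq1$ such that, on a balanced model,
$$\sum_{P\in\cP}\min(\rho_P,Z\rho_P^2)\leq C_0(ZI+g)\qquad\text{for }1\leq Z\leq N/C_0.$$
\end{lemma}

\begin{proof}
Let $a\in[2,N]$ be rational. Put $\Gamma=\frac1N\sum_{x\in T}\Gamma_x$, so that $\Gamma^2=H$. Let $\pi:X'\to X$ blow up all points with $a\rho_P>1$. Write $E_P$ for the total transforms of the exceptional curves and $\Gamma'$ for the strict transform of $\Gamma$. Then $a\Gamma'$ has multiplicity at most $1$ everywhere, and
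$$K_{X'}+a\Gamma'=\pi^*(K_X+2\Gamma)+\sum_{a\rho_P>1}(1-2\rho_P)E_P+(a-2)\Gamma'.$$
The class $K_X+2\Gamma$ is pulled back from a class on $B$ of degree $2g-2+H>0$. So a multiple of $K_{X'}+a\Gamma'$ is effective, and Theorem \ref{thm:langer} applies. With \eqref{eq:invariants}, and all sums taken over $\cP$, it gives
\begin{multline*}
8(1-g)+2a(2g-2-H)+a^2H-\sum_{a\rho_P>1}(a\rho_P-1)^2\\
\leq12(1-g)+\sum_{a\rho_P>1}3+3a(2g-2)+\frac34\sum_{a\rho_P\leq1}a^2\rho_P^2.
\end{multline*}
Insert $H\geq\sum\rho_P^2-I$ and divide by $a$. The result is
\begin{equation}\label{eq:chi}
\sum_{P\in\cP}\rho_P\big(\chi(a\rho_P)-2\rho_P\big)\leq aI+2g,\qquad
\chi(m)=\begin{cases}m/4,&m\leq1,\\2-4/m,&m>1.\end{cases}
\end{equation}
Both sides are continuous at irrational $a$, so this holds for all real $a\in[2,N]$.

Since $\chi$ is negative on $(1,2)$, we average over $a$. Put
$$\Phi(m)=\int_m^\infty\chi(v)\frac{dv}{v^2}=\begin{cases}\frac14\log(1/m),&m\leq1,\\2(m-1)/m^2,&m\geq1.\end{cases}$$
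Then $0\leq\Phi(m)\leq2/m$, the only zero of $\Phi$ is $m=1$, and $\Phi\leq1/2$ on $[1,\infty)$. The function $m(\Phi(m)+\Phi(2m))$ is continuous and positive, and tends to $3$ at infinity. It is therefore at least $2c$ on $[e^{-10},\infty)$ for an absolute constant $c\in(0,1]$. Let $U=\max(16,4/c)$ and
$$G(m)=\left(\int_1^U+\int_2^U\right)\chi(um)\frac{du}{u^2}=m\big(\Phi(m)+\Phi(2m)-2\Phi(Um)\big).$$
For $m\geq e^{-10}$ we have $G(m)\geq2c-4/U\geq c$. For $m<e^{-10}$, the last bracket equals $\frac14\log(U^2/2)>1$ if $Um\leq1$, and exceeds $\frac52-1$ if $Um>1$. Thus $G(m)\geq c\min(m,1)$ for all $m>0$.

Let $\omega<3/2$ be the total mass of the measure which defines $G$. Put $Z_0=36/c$, and suppose that $Z_0\leq Z\leq N/U$. Integrating \eqref{eq:chi} with $a=Zu$ gives
$$\sum_{P\in\cP}\rho_P\big(G(Z\rho_P)-2\omega\rho_P\big)\leq\omega(UZI+2g).$$
Write $m=Z\rho_P$. If $m\geq8$, then $G(m)\geq\frac32\omega$ while $2\omega\rho_P\leq\omega$. If $m<8$, then $2\omega\rho_P\leq24\min(m,1)/Z$. In both cases $2\omega\rho_P\leq\frac23G(m)$, and so
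$$\frac c3\sum_{P\in\cP}\min(\rho_P,Z\rho_P^2)\leq\frac32(UZI+2g).$$
For $1\leq Z<Z_0$ we use this inequality at $Z_0$. A sufficiently large $C_0\geq UZ_0$ covers both ranges.
\end{proof}

\subsection{Values of small height}
Let $f\in K[x]$ have degree $d\geq1$. Regard $f$ as a rational function on a model $X$, and let $F$ be its divisor of poles. The pencil of level curves of $f$ has no fixed component. Let $n_P$ be its multiplicity at $P$, which is zero unless $P$ is a base point. After the base points are blown up, $f$ is a morphism to $\PP^1$ with fibre class $F-\sum n_PE_P$. This class has square zero, and meets the strict transform of $\Gamma_x$ in $\hgt f(x)$ points. Together with \eqref{eq:mean} for $\Gamma_x$ and $F/d$, this gives
\begin{equation}\label{eq:pencil}
F^2=\sum_Pn_P^2,\qquad \Gamma_x^2+\frac{F^2}{d^2}=\frac2d\Big(\hgt f(x)+\sum_{P\in\Gamma_x}n_P\Big).
\end{equation}

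\begin{lemma}\label{lem:pencil}
Suppose that $N\geq8d$ and that $\hgt f(x)\leq Y$ for all $x\in T$. Put $\theta=4d/N$. On any model,
$$F^2\leq4dY+8d^2H\qquad\text{and}\qquad I\leq2Y/d+4\theta H.$$
\end{lemma}

\begin{proof}
Put $\mu_P=n_P/d$. Averaging \eqref{eq:pencil} over $T$ gives
$$H+\sum\mu_P^2\leq2Y/d+2\sum\mu_P\rho_P.$$
Call $P$ \emph{crowded} if $\rho_P\geq1/(4d)$. Crowded points lie in $\cP$; let $R$ be the sum of $\rho_P^2$ over them. At any other point $2\mu_P\rho_P\leq\mu_P^2/2$, because $\mu_P$ is zero or at least $1/d$. At crowded points we bound $2\mu_P\rho_P$ first by $\mu_P^2+\rho_P^2$ and then by $\mu_P^2/2+2\rho_P^2$. This yields
$$H\leq2Y/d+R,\qquad F^2\leq4dY+4d^2R.$$

A crowded point has $1/N\leq\theta\rho_P$. So the crowded points contribute at least $(1-\theta)R$ to the middle sum in \eqref{eq:pairs}. Hence $R\leq2H$, which proves the first inequality. They contribute at most $\theta R$ to $I$. The other points of $\cP$ satisfy $\rho_P/N\leq\rho_P(\rho_P-1/N)$, so they contribute at most $H-(1-\theta)R\leq2Y/d+\theta R$ to $I$. Adding the two contributions proves the second inequality.
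\end{proof}

The number $F^2/d$ measures the height of $f$ on the model $X$. We now show that $O(d)$ values of small height force it to be small on some model, with no assumption on the heights of the points where these values are taken.

\begin{proposition}\label{prop:small}
There is a constant $C_1=C_1(g)\geq1$ with the following property. If $Y>0$ and $\hgt f(x)\leq Y$ for at least $C_1d$ elements $x\in K$, then $F^2\leq C_1dY$ on some model.
\end{proposition}

\begin{proof}
Let $k\geq16C_0$ be an integer, to be chosen in terms of $g$. Take a set $T$ of $N=4kd$ such elements, and a balanced model for $T$. By \eqref{eq:pairs}, Lemma \ref{lem:beck} with $Z=1$, and Lemma \ref{lem:pencil},
$$H/2\leq C_0(2Y/d+4H/k+g),\qquad\text{so}\qquad H\leq8C_0Y/d+4C_0g.$$
If $Y\geq d/k$, then $H\leq(8+4gk)C_0Y/d$, and Lemma \ref{lem:pencil} gives the required bound on $F^2$.

Suppose that $Y<d/k$. Then $H\leq5C_0g$ and $I\leq21C_0g/k$. Lemma \ref{lem:beck} with $Z=k/C_0$ gives
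$$\sum_{P\in\cP}\min(\rho_P,Z\rho_P^2)\leq D:=22C_0g.$$
Call $P\in\cP$ \emph{heavy} if $\rho_P\geq1/Z$, and \emph{light} otherwise. Then $\sum_{\text{heavy}}\rho_P\leq D$ and $\sum_{\text{light}}\rho_P^2\leq C_0D/k$. Let $T_1$ be the set of $x\in T$ such that $\Gamma_x$ contains at most $2D$ heavy points. It has at least $N/2$ elements.

By the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, there is an $m$, depending only on $D$, such that any $m$ sets of size at most $2D$, repetitions allowed, include four whose six pairwise intersections coincide. Take
$$k\geq\max\{m^2(1+4C_0D),\,4m^4\}.$$
Choose $m$ elements of $T_1$ independently and uniformly. Two given ones are equal, or have sections sharing a light point, with probability at most $(1+4C_0D)/k$. So with probability at least $1/2$ all are distinct and their sections meet only at heavy points. In that event, four of the sections meet pairwise in one and the same set of points. By \eqref{eq:cross} their cross-ratio has no zeros or poles, and so is constant.

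Four random elements of $T_1$ are therefore distinct with constant cross-ratio with probability at least $1/(2\binom m4)\geq m^{-4}$. Fixing three of them suitably, we find an element of $\mathrm{PGL}_2(K)$ which carries at least $m^{-4}N/2\geq8d$ elements of $T$ into $\C$. On the corresponding model $B\times\PP^1$, their sections have self-intersection zero. Lemma \ref{lem:pencil}, applied to these elements on this model, gives $F^2\leq4dY$.
\end{proof}

\begin{corollary}\label{cor:small}
On the model given by Proposition \ref{prop:small}, the following hold.
\begin{enumerate}
\item $\Gamma_\infty^2\leq C_1Y/d$.
\item $\Gamma_x^2\leq\frac2d\hgt f(x)+2C_1Y$ for every $x\in K$.
\item If $0<\eta<1$ and $d\geq(16C_1/\eta)^2$, then at most $8C_1/\eta$ elements $x\in K$ satisfy both $\hgt f(x)\leq Y$ and $\Gamma_x^2\geq\eta Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The divisor $F$ is the sum of $d\,\Gamma_\infty$ and some fibres, so $F^2\geq d^2\Gamma_\infty^2$. This is (1). Part (2) follows from \eqref{eq:pencil}, since $\sum n_P\leq F^2$.

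For (3), take $m$ such elements, and let $r_P$ be the number of their sections through $P$. By \eqref{eq:pencil}, each of them satisfies $\sum_{P\in\Gamma_x}n_P\geq d\eta Y/2-Y\geq d\eta Y/4$. By (2) and \eqref{eq:mean}, $\sum r_P(r_P-1)\leq4C_1m^2Y$. Cauchy--Schwarz now gives
$$\frac{md\eta Y}4\leq\sum n_Pr_P\leq\sum n_P+\sum_{r_P\geq2}n_P(r_P-1)\leq C_1dY+2C_1m\sqrt d\,Y.$$
The last term is at most $md\eta Y/8$, so $m\leq8C_1/\eta$.
\end{proof}

\section{Upper bounds for periodic points}\label{sec:henon}

We now apply these estimates to the set $S$ of \eqref{eq:S}. In both settings the remaining difficulty is that a few elements of $S$ may be far larger than the rest.

\subsection{Locating the integer coordinates}
There is no escape radius common to all maps of degree $d$ which permute $\Z^2$. The following lemma takes its place.

\begin{lemma}\label{lem:locate}
Fix $0<\eta<1$, put $L=4^{1/\eta}$, and let $d$ be large. Let $p$ be integer-valued of degree $d$. Let $S\subset\Z$ be a finite set of diameter $M$ with $|S|>d$, and suppose that $p(S)$ lies in an interval of length $2M$. Then $|S|\leq3d$, and all but at most $3\eta d$ elements of $S$ lie within $Ld$ of some integer $u$.
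\end{lemma}

\begin{proof}
Write $S=\{s_0<\dots<s_n\}$, and put $u_j=s_{\lfloor jn/d\rfloor}$ for $0\leq j\leq d$. Apply \eqref{eq:lagrange} to $p$ minus the midpoint of the interval. Since $|a_d|\geq1/d!$, there is a $u=u_j$ whose distances $t_1\leq\dots\leq t_d$ to the other $u_i$ have product at most $(d+1)!\,M$. As $t_d\geq M/2$,
$$\prod_{i=1}^{d-1}\frac{2t_i}{i}\leq2^dd(d+1).$$
Consecutive $u_i$ differ by at least $\lfloor n/d\rfloor$, so each factor is at least $\lfloor n/d\rfloor\geq1$. For large $d$ this forces $n<3d$.

A factor with $t_i>Ld$ exceeds $L$. If more than $\eta d$ of the distances exceeded $Ld$, the product would be at least $L^{\eta d-1}=4^d/L$, which is impossible for large $d$. So the $u_i$ within $Ld$ of $u$ are $u_a,\dots,u_b$, with $a+(d-b)\leq\eta d$. At most $3a$ elements of $S$ lie below $u_a$, and at most $3(d-b)$ lie above $u_b$.
\end{proof}

\subsection{Counting integer periodic points}

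\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $A\subset\Z^2$ be a finite union of cycles with coordinate set $S$, and fix $0<\eta<1$. We may assume that $|S|>d$. Since $\delta=\pm1$, Lemma \ref{lem:locate} applies by \eqref{eq:S}. After a change of coordinate by an integer translation, we may take $u=0$.

Write $(x_n,x_{n+1})$ for the orbit of $(x_0,x_1)\in A$. Since $h$ permutes $A$, for each fixed $n$ at most $3\eta d\cdot3d$ points of $A$ have $|x_n|>Ld$. Discard these points for $n=-1,0,1,2$. By \eqref{eq:rec}, both coordinates of each remaining point lie in
$$\{x\in\Z:\ |x|\leq2Ld,\ |p(x)|\leq2Ld\}.$$
By Proposition \ref{prop:box}, this set has at most $(1+\eta)d$ elements when $d$ is large. Hence $|A|\leq(1+\eta)^2d^2+36\eta d^2$, and it suffices to take $\eta\leq\varepsilon/39$.
\end{proof}

\begin{remark}
Suppose that $a_d=\pm1/d!$, as for the maps of \cite{KKPS}. Then $|x|_\ell>1$ implies $|p(x)|_\ell>|x|_\ell$ for every prime $\ell$. By \eqref{eq:rec}, every rational cycle is then integral. For these maps Theorem \ref{thm:lattice} bounds all periodic points in $\Q^2$.
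\end{remark}

\subsection{Counting periodic points in families}
We argue by descent on the largest height of a coordinate.

\begin{proof}[Proof of Theorem \ref{thm:families}]
A curve of genus $0$ or $1$ has a double cover of genus $2$, so we may assume that $g\geq2$. With $C_1$ as in Proposition \ref{prop:small}, put
$$\eta=\frac1{64C_1},\qquad d_0(g)=\left(\frac{16C_1}\eta\right)^2,\qquad C(g)=C_1\left(\frac{8C_1}\eta+1\right)^2.$$
Let $S$ be the coordinate set of a finite union of cycles in $K^2$, and suppose that $|S|>C(g)d$. Choose the coordinate so that the integer $Y=\max_{x\in S}\hgt(x)$ is as small as possible. If $Y=0$, then $S$ and $p(S)$ lie in $\C$. Since $|S|>d$, this gives $p\in\C[x]$, and $h$ is isotrivial. So $Y>0$.

By \eqref{eq:S}, $\hgt p(x)\leq2Y$ for $x\in S$. Parts (1) and (3) of Corollary \ref{cor:small} give a model and a set $O\subset S$ with $|O|\leq8C_1/\eta$, such that $\Gamma_x^2\leq2\eta Y$ for $x=\infty$ and for all $x\in S\setminus O$. Change the coordinate so that two elements of $S\setminus O$ become $0$ and $1$, keeping the names $p$, $S$ and $O$. By \eqref{eq:affine}, we now have
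$$\hgt(x)\leq4\eta Y\qquad\text{for }x\in S\setminus O.$$
Let $Y'$ be the largest height of an element of $S$ in the new coordinate. By minimality, $Y'\geq Y$.

For each $x\in S$, choose $y,z\in S$ with $p(x)=y+\delta z$. Let $c(x)$ be the result of replacing by zero whichever of $y,z$ is not in $O$. Then $\hgt c(x)\leq2Y'$ and $\hgt(p(x)-c(x))\leq8\eta Y$. The function $c(x)$ takes at most $(|O|+1)^2$ values, so it takes some value $c$ at least $C_1d$ times. The polynomial $f=p-c$ therefore has values of height at most $8\eta Y$ at $C_1d$ or more points. It has values of height at most $4Y'$ on all of $S$.

Apply parts (1) and (2) of Corollary \ref{cor:small} to $f$, with $8\eta Y$ in place of $Y$. We obtain a model on which
$$\Gamma_x^2\leq8Y'/d+16C_1\eta Y\qquad\text{for all }x\in S\cup\{\infty\}.$$
Since $0,1\in S$, inequality \eqref{eq:affine} now gives
$$Y'\leq16Y'/d+32C_1\eta Y\leq Y'/4+Y'/2.$$
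This contradicts $Y'>0$.
\end{proof}

\begin{corollary}\label{cor:faltings}
There are absolute constants $C$ and $d_0$ with the following property. Let $h_\lambda$ be a non-isotrivial family of H\'enon maps of degree $d\geq d_0$ and constant Jacobian, defined over a number field $k$ and parametrized by a geometrically irreducible curve $\Lambda$. For each $n>Cd^2$, only finitely many $\lambda\in\Lambda(k)$ give a map with exactly $n$ periodic points in $k^2$.
\end{corollary}

\begin{proof}
For a permutation $\sigma$ of $\{1,\dots,n\}$, consider the variety of tuples $(\lambda,P_1,\dots,P_n)$ with the $P_i$ distinct and $h_\lambda(P_i)=P_{\sigma(i)}$. Its fibres over $\Lambda$ are finite, because a H\'enon map has finitely many points of each period \cite{FM}. If it has infinitely many $k$-points, then by Faltings' theorem \cite{Fa} it has a geometric component which is a curve of genus at most $1$. This curve dominates $\Lambda$. Over its complex function field the family has $n$ periodic points, so Theorem \ref{thm:families} gives $n\leq Cd^2$.
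\end{proof}

In particular, if the uniform boundedness conjecture holds for such a family, then all but finitely many of its members over $k$ have at most $Cd^2$ rational periodic points.

\section{Long cycles}\label{sec:cycles}

It remains to show that the bounds are attained. We take $\delta=-1$, so that $x_{n+1}=x_{n-1}+p(x_n)$, and choose $p$ so that the orbit moves like a billiard ball in a square. One wall displaces the ball slightly, which joins the closed billiard paths into a single spiral.

\begin{theorem}\label{thm:spiral}
Let $m\geq4$ be even, and let $p$ be a polynomial with the following values at integers:
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
$y$ & $-1,0,1$ & $2,\dots,m-1$ & $m$ & $m+1$ & $m+2$\\ \hline
$p(y)$ & $-1$ & $2(-1)^y$ & $3$ & $1$ & $-m-2$
\end{tabular}
\end{center}
Then $(m,3)$ has exact period $m^2+3$ under $h(x,y)=(y,x+p(y))$.
\end{theorem}

\begin{proof}
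As long as $p$ is evaluated in $[2,m-1]$, the map $h^{\circ2}$ sends $(x,y)$ to $(x+2(-1)^y,\,y+2(-1)^x)$. Let $y$ be odd with $3\leq y\leq m-1$, and put $z=m+1-y$, which is even with $2\leq z\leq m-2$. Labelling each arrow by its number of steps, we have
\begin{align*}
(m,y)&\xmapsto{\ z\ }(y-1,m+1)\xmapsto{\ 1\ }(m+1,y)\xmapsto{y-1}(z+1,1)\xmapsto{\ 1\ }(1,z)\\
&\xmapsto{\ z\ }(z+1,0)\xmapsto{\ 1\ }(0,z)\xmapsto{y-1}(y-1,m)\xmapsto{\ 1\ }(m,y+2).
\end{align*}
This circuit takes $2m+4$ steps, and no intermediate point has first coordinate $m$. Starting from $(m,3)$, after $(m-2)/2$ circuits we reach $(m,m+1)$, having made $m^2-4$ steps. The sequence $x_n$ then reads
$$m,\ m+1,\ m+1,\ m+2,\ -1,\ m+1,\ 0,\ m,\ 3.$$
So the first return to $(m,3)$ comes seven steps later.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $m$ be whichever of $d-4$ and $d-5$ is even. Let $p_0$ be the polynomial of degree at most $m+3$ with the values in Theorem \ref{thm:spiral}. It takes integer values at $m+4$ consecutive integers, so it is integer-valued. Put
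$$p_t(y)=p_0(y)+t\binom{y+1}{d},\qquad h_t(x,y)=(y,x+p_t(y)).$$
The binomial coefficient vanishes for $y=-1,\dots,m+2$. Hence $h_t$ has a cycle of integer points of length $m^2+3>(d-5)^2$. For a non-zero integer $t$, it has degree $d$ and permutes $\Z^2$.

The fixed points of $h_t$ are the points $(x,x)$ with $p_t(x)=0$, and the derivative of $h_t$ there has trace $p_t'(x)$. As $t\to\infty$, the roots of $p_t$ tend to the simple roots of $\binom{y+1}d$, so these traces are unbounded. Since they are invariants of conjugacy, the family is not isotrivial.
\end{proof}

Some questions remain. The grid in Theorem \ref{thm:families} needs the hypothesis on the Jacobian. Indeed, the map $(y,-tx+(1+t)y^d)$ over $\C(t)$ has the periodic points $(\zeta,\zeta^d)$ with $\zeta^{d^2}=\zeta$, and these have $d^2$ distinct first coordinates. We do not know whether the bound $O(d^2)$ on the number of points survives when the Jacobian varies. Nor do we know whether the constant $1$ of Theorem \ref{thm:lattice} is correct in families, or for arbitrary H\'enon maps over $\Q$.

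\begin{thebibliography}{KKPS}

\bibitem[Be]{Be} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

\bibitem[CST]{CST} G. Cohen, A. Shpilka and A. Tal, \emph{On the degree of univariate polynomials over the integers}, Combinatorica \textbf{37} (2017), 419--464.

\bibitem[Da]{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[DH]{DH} J. R. Doyle and T. Hyde, \emph{Polynomials with many rational preperiodic points}, arXiv:2201.11707.

\bibitem[DP]{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem[ER]{ER} P. Erd\H{o}s and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

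\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FM]{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem[GR]{GR} J. von zur Gathen and J. R. Roche, \emph{Polynomials with two values}, Combinatorica \textbf{17} (1997), 345--362.

\bibitem[Gr]{Gr} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[In]{In} P. Ingram, \emph{Canonical heights for H\'enon maps}, Proc. London Math. Soc. \textbf{108} (2014), 780--808.

\bibitem[JX]{JX} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.

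\bibitem[KKPS]{KKPS} H. Kim, H. Krieger, M.-I. Postolache and V. Szeto, \emph{H\'enon maps with many rational periodic points}, arXiv:2412.01668.

\bibitem[La]{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. \textbf{86} (2003), 358--396; numbering as in arXiv:math/0012180.

\bibitem[Lo]{Lo} N. R. Looper, \emph{The uniform boundedness and dynamical Lang conjectures for polynomials}, arXiv:2105.05240.

\bibitem[MS]{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.

\bibitem[Sa]{Sa} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. III}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 355--386.

\bibitem[Si]{Si} J. H. Silverman, \emph{Geometric and arithmetic properties of the H\'enon map}, Math. Z. \textbf{215} (1994), 237--250.

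\bibitem[XH]{XH} J. X\'enelkis de H\'enon, \emph{H\'enon maps: a list of open problems}, arXiv:2312.03907.

\bibitem[dZ]{dZ} F. de Zeeuw, \emph{Spanned lines and Langer's inequality}, arXiv:1802.08015.

\bibitem[Zh]{Zh} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

\end{thebibliography}

\end{document}
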